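\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Maximal Regularity of Positive Semigroups]{Maximal Regularity of Positive Semigroups: A Characterization of Hilbert Lattices and the Exact Extrapolation Intervals}
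\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all positive analytic semigroups on an order continuous Banach lattice have maximal regularity if and only if the lattice is isomorphic to an $L_2$-space. We then solve the extrapolation problem for positive semigroups. Every interval in $(1,\infty)$ that contains $2$ is the exact set of exponents $p$ for which some consistent family of positive bounded analytic semigroups on $L_p(\IR)$ has maximal regularity, or a bounded $H^\infty$-calculus. For positive semigroups that are also bounded on $L_1$ and $L_\infty$ the answer changes: the possible sets of maximal regularity are exactly the intervals that contain $2$ in their interior.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $(T(t))_{t\ge0}$ with generator $-A$ on a complex Banach space $X$. It has \emph{maximal regularity} if for each $f\in L_2([0,1];X)$ the mild solution of
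\[
\dot u+Au=f,\qquad u(0)=0,
\]
belongs to $W^1_2([0,1];X)\cap L_2([0,1];D(A))$. Such a semigroup is analytic. On Hilbert spaces analyticity is also sufficient \cite{Sim64}, and Kalton and Lancien \cite{KL00} proved that this characterizes Hilbert spaces among order continuous Banach lattices. Their argument takes no account of positivity. On $L_p$ with $p\in(1,\infty)$, a bounded analytic semigroup has maximal regularity if it is positive and contractive (Weis \cite{Wei01,Wei01b}), or contractive on both $L_1$ and $L_\infty$ (Lamberton \cite{Lam87}; see \cite{EGH26} for recent quantitative versions). We ask what remains of these results if one keeps positivity and gives up contractivity.

The closest earlier work is Fackler's paper \cite{Fac16}. He constructs a positive analytic semigroup without maximal regularity on every lattice given by a normalized non-symmetric $1$-unconditional basis, for instance on $\ell_p(\ell_q)$ with $p\neq q$. Extending \cite{Fac14}, he also shows that each interval $I\subset(1,\infty)$ with $2\in I$ is the set of exponents at which some consistent family of analytic semigroups on $L_p(\IR)$ has maximal regularity. No positivity is obtained in this second result.

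Our first main result (Theorem~\ref{thm:lattice}) is the Kalton--Lancien theorem for positive semigroups: \emph{an order continuous Banach lattice carries a positive analytic semigroup without maximal regularity if and only if it is not lattice isomorphic to an $L_2$-space}. Thus neither a basis nor a lack of symmetry is needed. The result applies to all UMD-lattices, where the counterexample can be chosen with bound $1+\eps$. It includes the case of $L_p$, which is asked about in \cite[Problem~4]{Fac15}.

Our second main result (Theorem~\ref{thm:intervals}) says that \emph{every interval containing $2$ is realized by positive semigroups on $L_p(\IR)$}. As in \cite{Fac16}, the same interval is the exact range of bounded imaginary powers and of the $H^\infty$-calculus.

Our third main result (Theorem~\ref{thm:endpoints}) concerns positive semigroups that are also bounded on $L_1$ and $L_\infty$. For them \emph{the possible sets of maximal regularity are exactly the intervals with $2$ in their interior}. So maximal regularity always extrapolates to a neighbourhood of $2$, which depends only on the bound of the semigroup, and there is no other restriction.

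All counterexamples are Schauder multipliers, a method that goes back to \cite{BC91,Ven93,KL00}. The rank one perturbation in the first case of Theorem~\ref{thm:lattice} is a lattice version of the one in \cite{Fac16}, and the reduction to disjoint sequences follows \cite{KL00}. The remaining work lies in two constructions of positive projections on dyadic trees and in a maximal estimate. The passage from maximal estimates to maximal regularity is due to Weis \cite{Wei01b}.

\section{\texorpdfstring{$\cR$}{R}-Sectorial Operators and Chains of Positive Projections}

We first fix notation and reduce our problems to questions about projections. General references are \cite{KW04,DHP03,LT79}. Let $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$ and let $(r_k)$ be the Rademacher functions.

\begin{definition}
A set $\mathcal T\subset\mathcal B(X)$ is \emph{$\cR$-bounded} if
\[
\Norm{\sum_k r_kT_kx_k}_{L_2([0,1];X)}\le C\Norm{\sum_k r_kx_k}_{L_2([0,1];X)}
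\]
for all finite families $T_k\in\mathcal T$, $x_k\in X$. If $X$ is a Banach lattice, the \emph{$\ell_2$-bound} of $\mathcal T$ is the least $C\in[0,\infty]$ for which always
\[
\Norm{\Bigl(\sum_k|T_kx_k|^2\Bigr)^{1/2}}\le C\Norm{\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}}.
\]
A densely defined operator $A$ is \emph{sectorial} (\emph{$\cR$-sectorial}) if, for some $\omega\in(0,\pi)$, one has $\sigma(A)\subset\overline{\Sigma_\omega}$ and $\{\lambda(\lambda-A)^{-1}:\lambda\notin\overline{\Sigma_\omega}\}$ is bounded ($\cR$-bounded). The infimum of these $\omega$ is denoted by $\omega(A)$ (by $\omega_R(A)$).
\end{definition}

By Khintchine's inequality, in every Banach lattice
\begin{equation}\label{eq:khintchine}
\Norm{\Bigl(\sum_k|x_k|^2\Bigr)^{1/2}}\le C\Norm{\sum_k r_kx_k}_{L_2([0,1];X)}.
\end{equation}
In $L_p$ with $p<\infty$ the reverse estimate holds too, so $\cR$- and $\ell_2$-boundedness agree there. The $\ell_2$-bound of a set on $L_p$ equals that of its adjoints on $L_{p'}$. For positive $T$ one has $(\sum|Tx_k|^2)^{1/2}\le T(\sum|x_k|^2)^{1/2}$. Hence sets of positive operators need only be tested on distinct $T_k$.

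\begin{theorem}[{\cite[Theorem~4.2]{Wei01}, see also \cite{KW04}}]\label{thm:weis}
Let $-A$ generate a bounded analytic $C_0$-semigroup on $X$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $A$ is invertible, maximal regularity implies that $A$ is $\cR$-sectorial.
\item If $X$ is UMD and $A$ is $\cR$-sectorial with $\omega_R(A)<\frac\pi2$, the semigroup has maximal regularity.
\end{enumerate}
\end{theorem}

\begin{definition}[Chains]
A \emph{chain} on a Banach lattice is a sequence $(P_k)_{k\ge0}$ of positive projections with $P_0=0$, $P_kP_l=P_{\min(k,l)}$ and $P_k\to\Id$ strongly. A \emph{finite chain} is a finite sequence of this kind that ends with $\Id$. The \emph{multiplier} of a chain is the operator $Ax=\sum_{k\ge1}2^k(P_k-P_{k-1})x$, defined whenever the series converges.
\end{definition}

The multiplier is invertible and sectorial with $\omega(A)=0$ \cite[Lemma~2.3]{KL00}. The relation between such multipliers and $\cR$-boundedness of the projections is well known, see for example \cite{AL19}. For positive projections it is immediate.

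\begin{proposition}\label{prop:multiplier}
Let $A$ be the multiplier of a chain $(P_k)$. Then $T(t)=e^{-tA}$ is positive and $\norm{T(t)}\le\sup_k\norm{P_k}$. If $\{P_k\}$ is $\cR$-bounded, then $\omega_R(A)=0$. Conversely, if $A$ is $\cR$-sectorial, then
\begin{equation}\label{eq:test}
\Norm{\Bigl(\sum_k(P_kx_k)^2\Bigr)^{1/2}}\le C\Norm{\sum_kr_kx_k}_{L_2([0,1];X)}
\end{equation}
for all finite families $x_k\ge0$.
\end{proposition}

\begin{proof}
Summation by parts gives
\begin{equation}\label{eq:abel}
\begin{split}
T(t)&=\sum_{k\ge1}\bigl(e^{-2^kt}-e^{-2^{k+1}t}\bigr)P_k,\\
\lambda(\lambda+A)^{-1}&=\sum_{k\ge1}\Bigl(\frac{\lambda}{\lambda+2^k}-\frac{\lambda}{\lambda+2^{k+1}}\Bigr)P_k
\end{split}
\end{equation}
for $t>0$ and $\lambda\in\Sigma_\pi$. The coefficients of the first series are positive with sum at most $1$. The moduli of the coefficients of the second sum to at most $\int_0^\infty|\lambda|\,|\lambda+s|^{-2}\,ds$, which is bounded on each $\Sigma_\omega$ with $\omega<\pi$. As $\cR$-boundedness passes to closed absolutely convex hulls, this proves all but the last claim. For $\lambda=2^k$ the second formula gives $2^k(2^k+A)^{-1}\ge\frac16P_k$, and \eqref{eq:test} follows from \eqref{eq:khintchine}.
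\end{proof}

Chains will be obtained by \emph{gluing}. Let $X$ be order continuous, let $\pi_1,\pi_2,\dots$ be disjoint band projections and put $\pi_0=\Id-\sum_{n\ge1}\pi_n$; the series converges strongly. Suppose that each band $\pi_nX$, $n\ge1$, carries a finite chain and that all their members are uniformly bounded. Then the operators
\[
\pi_0+\dots+\pi_{n-1}+P\pi_n\qquad(n\ge1,\ P\text{ in the $n$-th finite chain}),
\]
taken in their natural order and preceded by $0$, form a chain. If $X=L_p$, this chain is $\ell_2$-bounded if and only if the finite chains are uniformly $\ell_2$-bounded. Indeed, the set of band projections has $\ell_2$-bound $1$, and $p$-th powers of norms add over the bands.

\section{Positive Semigroups without Maximal Regularity on Banach Lattices}

We start with a finite dimensional construction. Let $\Omega_n$ be the set of dyadic intervals $Q\subset[0,1)$ with $|Q|\ge2^{-n}$, where the point $Q$ has mass $|Q|$. Intervals of length $2^{-n}$ are called leaves, and functions on the leaves are identified with step functions on $[0,1)$. Let $h_Q$ be $1$ on the right half of $Q$, $-1$ on its left half and $0$ elsewhere. For $f\colon\Omega_n\to\mathbb C$ put
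\[
N_nf=\sum_{|Q|>2^{-n}}f(Q)h_Q\quad\text{on the leaves},\qquad N_nf=0\quad\text{elsewhere}.
\]
Let $c(Q)$ be the midpoint of $Q$, and for $t\in[0,1]$ let $\chi_t$ be multiplication by the indicator function of $\{Q:c(Q)\le t\}$. Put $C_t=N_n\chi_t-\chi_tN_n$. Since $N_n\chi_tN_n=0$ for all $t$,
\begin{equation}\label{eq:haarchain}
(\Id+\eps N_n)\chi_t(\Id+\eps N_n)^{-1}=\chi_t+\eps C_t .
\end{equation}

\begin{lemma}\label{lem:haar}
For $p\in(1,\infty)$ there is a constant $c_p$ such that the following hold on $L_p(\Omega_n)$ for all $n\ge1$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $C_t\ge0$ and $\norm{C_t}\le c_p$. In particular, for $\eps>0$ the operators \eqref{eq:haarchain} form a finite chain.
\item $\norm{N_n}\le c_p\,n^{\max(1/2-1/p,\,0)}$.
\item If $p\ge2$, the $\ell_2$-bound of $\{C_t:t\in[0,1]\}$ is at least $2^{-1/2}n^{1/2-1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
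(a) For a leaf $L\subsetneq Q$ the $(L,Q)$-entry of $C_t$ is
\[
h_Q(L)\bigl(\one_{c(Q)\le t}-\one_{c(L)\le t}\bigr),
\]
and all other entries vanish. Since $h_Q(L)$ is the sign of $c(L)-c(Q)$, this entry is $0$ or $1$, and it is $0$ unless $t\in Q$. Let $Q_0\supset\dots\supset Q_{n-1}$ be the non-leaves containing $t<1$, and set $Q_n=\emptyset$. Then $|C_tf|\le\sum_{i\le j}|f(Q_i)|$ on $Q_j\setminus Q_{j+1}$. By Young's inequality,
\[
\norm{C_tf}_p\le\Bigl(\sum_j\Bigl(\sum_{i\le j}2^{-(j-i)/p}\,2^{-i/p}|f(Q_i)|\Bigr)^p\Bigr)^{1/p}\le\frac{\norm f_p}{1-2^{-1/p}}.
\]

(b) The Haar system is unconditional in $L_p(0,1)$. Hence
\[
\norm{N_nf}_p\le c_p\Norm{\Bigl(\sum_{|Q|>2^{-n}}|f(Q)|^2\one_Q\Bigr)^{1/2}}_{L_p(0,1)}.
\]
At each point the sum has $n$ terms. Comparing the norms of $\ell_2^n$ and $\ell_p^n$ gives (b).

(c) For each non-leaf $Q$ let $f_Q$ be the indicator function of the point $Q\in\Omega_n$. Then $\norm{(\sum f_Q^2)^{1/2}}_p=n^{1/p}$. The function $C_{c(Q)}f_Q$ is the indicator function of the leaves in the right half of $Q$. So $(\sum(C_{c(Q)}f_Q)^2)^{1/2}$ has norm $(n/2)^{1/2}$ in $L_2(0,1)$, and at least this norm in $L_p(0,1)$.
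\end{proof}

We also need a classical fact. If all normalized disjoint sequences in an infinite dimensional order continuous Banach lattice are equivalent, then it is lattice isomorphic to $L_p(\mu)$ for some $p\in[1,\infty)$ or to $c_0(\Gamma)$. This combines Zippin's theorem \cite[Theorem~2.a.9]{LT77} with \cite[Theorem~1.b.12 and Lemma~1.b.13]{LT79}.

\begin{theorem}\label{thm:lattice}
For an order continuous Banach lattice $X$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Every positive analytic $C_0$-semigroup on $X$ has maximal regularity.
\item $X$ is lattice isomorphic to $L_2(\mu)$ for some measure $\mu$.
\end{enumerate}
If {\normalfont(ii)} fails, there is an invertible sectorial operator $A$ with $\omega(A)=0$ which is not $\cR$-sectorial and for which $(e^{-tA})_{t\ge0}$ is positive. If moreover $X$ is not lattice isomorphic to a space $L_1(\mu)$ or $c_0(\Gamma)$, then for every $\eps>0$ one can achieve $\sup_{t\ge0}\norm{e^{-tA}}\le1+\eps$ in the given norm.
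\end{theorem}

\begin{proof}
That (ii) implies (i) is de Simon's theorem \cite{Sim64}. Suppose that (ii) fails, so that $X$ is infinite dimensional. By Proposition~\ref{prop:multiplier} and Theorem~\ref{thm:weis}(a) it suffices to find a chain, with the stated bound, that violates \eqref{eq:test}.

\emph{Case 1: $X$ is not lattice isomorphic to any $L_p(\mu)$, $p\in[1,\infty)$, or $c_0(\Gamma)$.}
Splitting an infinite disjoint sequence in two, we can write $X=X_1\oplus X_2$ with infinite dimensional bands $X_1,X_2$. Suppose that each normalized disjoint sequence in $X_1$ were equivalent to each one in $X_2$. By the fact above, both bands would be lattice isomorphic to $L_p$-spaces with the same $p$, or both to $c_0$-spaces. Then so would $X$.

Hence there are normalized positive disjoint sequences $(x_n)$ and $(y_n)$ in complementary bands, and $a_n\ge0$, such that $\sum a_nx_n$ converges and $\sum a_ny_n$ does not. Let $E_n$ and $F_n$ be the projections onto the bands generated by $x_n$ and $y_n$. Choose positive functionals $x_n^*=x_n^*\circ E_n$ of norm one with $x_n^*(x_n)=1$. On the range of $\pi_n=E_n+F_n$ the operators
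\[
0,\qquad E_n+\eps\,x_n^*(\cdot)y_n,\qquad\pi_n
\]
form a finite chain. Each member of the glued chain is within $\eps$ of a band projection. If \eqref{eq:test} held, applying it to the disjoint vectors $a_nx_n$ would give
\[
\eps\Norm{\sum_{n=j}^{l}a_ny_n}\le C\Norm{\sum_{n=j}^{l}a_nx_n}\qquad(j\le l),
\]
a contradiction.

In the two remaining cases we write $p=\infty$ for $c_0(\Gamma)$. Given finite measure spaces $\Lambda_n$, choose pairwise disjoint non-zero bands in $X$, one for each point of each $\Lambda_n$, and let $\pi_n$ be the projection onto the sum of those that belong to $\Lambda_n$. There are uniformly bounded positive operators $U_n\colon L_p(\Lambda_n)\to\pi_nX$ and $V_n\colon\pi_nX\to L_p(\Lambda_n)$ with $V_nU_n=\Id$ which intertwine the coordinate projections with the corresponding band projections. In $L_p(\mu)$ one uses multiples of indicator functions and of averages, and in $c_0(\Gamma)$ coordinates.

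\emph{Case 2: $X$ is lattice isomorphic to $L_p(\mu)$ with $p\in(1,\infty)\setminus\{2\}$.}
Take $\Lambda_n=\Omega_n$, and let $\tilde\chi_t$ be the band projection corresponding to $\chi_t$. Let first $p>2$. Conjugating $\tilde\chi_t$ by $\Id+\delta U_nN_nV_n$ gives the finite chain $\tilde\chi_t+\delta U_nC_tV_n$ on $\pi_nX$. By Lemma~\ref{lem:haar}(a), for a small fixed $\delta>0$ each member of the glued chain is within $\eps$ of a band projection. Inequality \eqref{eq:test} would make the sets $\{U_nC_tV_n\}_t$, and hence the sets $\{C_t\}_t$, $\ell_2$-bounded uniformly in $n$. This contradicts Lemma~\ref{lem:haar}(c). For $p<2$ replace $N_n$ by $-N_n^*$. This replaces $C_t$ by $C_t^*$, and one applies the lemma with the exponent $p'$.

\emph{Case 3: $X$ is lattice isomorphic to $L_1(\mu)$ or $c_0(\Gamma)$.}
Let $\Lambda_n$ be the set of leaves of $\Omega_n$ and let $\IE_0,\dots,\IE_n$ be the dyadic conditional expectations. We glue the finite chains $0,\ U_n\IE_0V_n,\dots,U_n\IE_nV_n,\ \pi_n$. The functions $f_k=\one_{[2^{-k-1},2^{-k})}$, $0\le k<n$, are disjoint and bounded by $1$, while $(\sum_k(\IE_kf_k)^2)^{1/2}=\sqrt n/2$ on the first leaf. Thus the vectors $U_nf_k$ violate \eqref{eq:test} if $p=\infty$. By duality, $\{\IE_k\}$ also has $\ell_2$-bound at least $\sqrt n/2$ on $L_1(\Lambda_n)$. So \eqref{eq:test} fails for $p=1$ as well.
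\end{proof}

\begin{example}
Reflexive Banach lattices and separable Banach function spaces are order continuous. The theorem therefore settles the question for all UMD-lattices and for all separable Orlicz and Lorentz spaces, atomic or not, with their usual order and norm. Order continuity cannot simply be omitted: on $L_\infty$ every $C_0$-semigroup has a bounded generator \cite{Lot85}, and hence maximal regularity.
\end{example}

\section{Exact Extrapolation Intervals for Positive Semigroups}

By a \emph{positive family} $T$ we mean consistent positive bounded analytic $C_0$-semigroups on $L_p(\Omega)$, $p\in(1,\infty)$, over a $\sigma$-finite measure space. We denote their generators by $-A_p$ and write $I(T)$ for the set of exponents with maximal regularity. By de Simon's theorem and interpolation, $I(T)$ is an interval containing $2$, as observed in \cite{Fac16}.

\begin{lemma}\label{lem:realize}
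Let countably many finite chains be given, each on a finite measure space, and suppose that for every $p\in(1,\infty)$ their members are uniformly bounded on $L_p$. Then gluing yields a positive family $T$ on $\IR$ with $\omega(A_p)=0$ for all $p$. One has $p\in I(T)$ if the finite chains are uniformly $\ell_2$-bounded on $L_p$. Otherwise $A_p$ is not $\cR$-sectorial and $p\notin I(T)$. If the members are uniformly bounded on $L_1$ and $L_\infty$, then so is $(T(t))_{t\ge0}$.
\end{lemma}

\begin{proof}
Normalize each space to have mass one, and let $\Omega$ be their disjoint union. Then $\Omega\times(0,1)$ is isomorphic to $\IR$ as a measure space. By Fubini's theorem, tensoring with the identity of $L_p(0,1)$ changes neither norms nor $\ell_2$-bounds. Glue the resulting chains and use Proposition~\ref{prop:multiplier}, formula \eqref{eq:abel} and Theorem~\ref{thm:weis}.
\end{proof}

\begin{theorem}\label{thm:intervals}
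For every interval $I\subset(1,\infty)$ containing $2$ there is a positive family on $\IR$, analytic on $\Sigma_{\pi/2}$, for which the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $p\in I$;
\item $A_p$ has a bounded $H^\infty$-calculus;
\item $A_p$ has bounded imaginary powers;
\item the semigroup has maximal regularity on $L_p(\IR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_0=\sup I$ and $\alpha=\frac12-\frac1{p_0}$. As in \cite{Fac16}, a logarithm distinguishes open from closed ends. Put $\eps_n=n^{-\alpha}$ if $p_0\in I$ or $p_0=\infty$. Otherwise $\alpha>0$, and we put $\eps_n=n^{-\alpha}\log(n+1)$. The sequence $(\eps_n)$ is bounded, and
\[
\sup_n\eps_n\,n^{\max(1/2-1/p,\,0)}<\infty\quad\Longleftrightarrow\quad p\in I\cup(1,2].
\]
Define $(\eps_n')$ in the same way for the interval $\{p':p\in I\}$. On two copies of each $\Omega_n$ consider the finite chains $\chi_t+\eps_nC_t$ and $\chi_t+\eps_n'C_t^*$. By Lemma~\ref{lem:haar}(a) we may apply Lemma~\ref{lem:realize} to them.

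Let $p\in I$. By Lemma~\ref{lem:haar}(b) and $N_n^2=0$, the direct sum of the operators $\Id+\eps_nN_n$ and $\Id-\eps_n'N_n^*$ is an isomorphism of $L_p$. By \eqref{eq:haarchain} it conjugates a chain of band projections into our chain. Hence $A_p$ is similar to multiplication by a function with values in $[2,\infty)$. This gives (ii), (iii) and (iv).

Let $p\notin I$. By Lemma~\ref{lem:haar}(c), applied to $p$ or $p'$, the finite chains are not uniformly $\ell_2$-bounded. So $A_p$ is not $\cR$-sectorial and (iv) fails. If (iii) held, the group $(A_p^{is})_{s\in\IR}$ would have period $2\pi/\log2$ and would thus be bounded. On a UMD-space this implies $\cR$-sectoriality \cite[Theorem~4.5]{DHP03}. Hence (iii) fails, and with it the stronger property (ii).
\end{proof}

\section{A Maximal Estimate}

This section supplies the tool for the positive half of our last result. Let $(\Omega,m)$ be $\sigma$-finite, let $M\ge1$, and let $S$ be a positive operator on $L_2(\Omega)$ with
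\begin{equation}\label{eq:power}
\norm{S^nf}_q\le M\norm f_q\qquad(n\ge0,\ q\in\{1,\infty\},\ f\in L_1\cap L_\infty).
\end{equation}
We need the maximal ergodic inequality for $S$ on some $L_r$ with $r<\infty$. For $M=1$ this is the Dunford--Schwartz theorem; for operators with a positive inverse see \cite{MT88}.

Assume for now that $\Omega$ is finite, and write $Sf(x)=\sum_yS(x,y)f(y)$. For $k\ge0$ put
\[
t_k=2^k-1,\qquad R_k=\bigl(\Id+t_k(\Id-S)\bigr)^{-1}=2^{-k}\sum_{n\ge0}(1-2^{-k})^nS^n,\qquad h_k=R_k\one .
\]
Thus $R_0=\Id$ and $2^{-k}\le h_k\le M$. For $0\le i\le k$ and $k\ge1$ the resolvent identity gives
\[
K_{k,i}\coloneqq R_kR_i^{-1}=\frac{t_i}{t_k}\Id+\Bigl(1-\frac{t_i}{t_k}\Bigr)R_k .
\]
These operators are positive, commute, and have norm at most $M$ on $L_1$ and $L_\infty$. Since $t_i/t_k\le2^{i-k}$ and $h_k=R_iK_{k,i}\one$, we get
\begin{equation}\label{eq:basic}
R_k\le2K_{k,i},\quad R_ih_k\le2h_k\quad(i<k),\qquad h_k\le Mh_i\quad(i\le k).
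\end{equation}

For $k\ge1$ let $\nu_k^x$ be the measure on finite paths $(x_0,\dots,x_n)$ with $x_0=x$ and $n\ge0$ that gives such a path the mass $2^{-k}(1-2^{-k})^n\prod_{j=1}^nS(x_{j-1},x_j)$. Its total mass is $h_k(x)$. Splitting a path at its $j$-th point shows that
\begin{equation}\label{eq:occupation}
\int2^{-k}\sum_{j=0}^nv(x_j)\,d\nu_k^x=R_k(h_kv)(x).
\end{equation}
The following is a substitute for the rising sun lemma.

\begin{lemma}\label{lem:cover}
Let $\Omega$ be finite and let $w\colon\Omega\times(0,\infty)\to[0,\infty)$ be non-increasing in the second variable. Then
\[
\int_\Omega\sup_{k\ge1}\nu_k^x\Bigl\{\sum_{j=0}^nw\bigl(x_j,h_k(x_j)\bigr)>n+1\Bigr\}\,dm(x)\le M\int_\Omega\int_0^\infty w(x,u)\,du\,dm(x).
\]
\end{lemma}

\begin{proof}
It suffices to consider finitely many $k$. For $s\ge0$ let
\[
p_k(x,s)=\nu_k^x\Bigl\{\sum_{j=0}^nw\bigl(x_j,h_k(x_j)\bigr)>n+s\Bigr\},\qquad a=\max_kp_k .
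\]
Then $a(x,s)$ decreases to $0$ as $s\to\infty$. Put $b(\cdot,s)=Sa(\cdot,s+1)$ for $s\ge0$ and $b(\cdot,s)=\infty$ for $s<0$. Removing the first point of a path gives
\[
p_k(x,s)\le b\bigl(x,s-w(x,h_k(x))\bigr).
\]
If $0<u\le p_k(x,s)$, then $u\le h_k(x)$, and so $u\le b(x,s-w(x,u))$ by the monotonicity of $w$ and $b$. Hence $a\le b+c$, where $c(x,s)$ is the Lebesgue measure of
\[
\bigl\{u>0:\ b(x,s)<u\le b\bigl(x,s-w(x,u)\bigr)\bigr\}.
\]
For fixed $x$ and $u$, the values of $s$ satisfying this condition lie in an interval of length $w(x,u)$. Therefore $\int_0^\infty c(x,s)\,ds\le\int_0^\infty w(x,u)\,du$. Iterating $a\le b+c$ yields $a(\cdot,s)\le\sum_{j\ge0}S^jc(\cdot,s+j)$. Consequently
\[
\norm{a(\cdot,1)}_1\le\int_0^1\norm{a(\cdot,s)}_1\,ds\le M\int_0^\infty\norm{c(\cdot,s)}_1\,ds,
\]
and the claim follows.
\end{proof}

The lemma controls $R_k(h_kv)$, in which points with small $h_k$ carry little weight. To control $R_kf$ we move $f$ away from such points by repeated averaging. Each move costs a fixed factor in $L_1$, and the number of moves has an exponential tail.

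\begin{proposition}\label{prop:maximal}
For every $M\ge1$ there is $r_0=r_0(M)\in(1,\infty)$ such that each positive operator $S$ on a $\sigma$-finite measure space with \eqref{eq:power} satisfies
\[
\Norm{\sup_{n\ge1}\frac1n\sum_{j<n}S^j|f|}_r\le C(M,r)\norm f_r\qquad(r_0<r<\infty).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to finite spaces.}
Fix a simple function $f\ge0$ and restrict the supremum to $n\le N$. Compressing $S$ to large sets of finite measure, we may assume $m(\Omega)<\infty$. Let $\IE$ be the conditional expectation of a finite partition. As the partition is refined, $\IE S\IE\to S$ and $\IE S^*\IE\to S^*$ strongly on $L_2$. Let $D$ be the union of the cells on which $(\IE S\IE)^n\one\le2M$ and $(\IE S^*\IE)^n\one\le2M$ for all $n\le N$. Then $m(\Omega\setminus D)\to0$, so $S'=\one_D\IE S\IE\one_D\to S$ strongly. On the finite space of cells the first $N$ powers of $S'$ are bounded by $2M$ on $L_1$ and $L_\infty$. Hence $(2M)^{-1/N}S'$ satisfies \eqref{eq:power} with $2M$ in place of $M$. The scalar factor changes the first $N$ means by a factor of at most $2M$. By Fatou's lemma it therefore suffices to treat finite $\Omega$.

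For finite $\Omega$ we will use the elementary estimates
\begin{equation}\label{eq:means}
R_k\ge e^{-1}2^{-k}\sum_{n<2^k}S^n,\qquad h_k\le2M\,2^{-k}\sum_{n<2^k}S^n\one .
\end{equation}
The second follows by cutting the series for $R_k$ into blocks of length $2^k$. By the first, it is enough to estimate $\sup_{k\ge1}R_kf$.

\emph{Step 2: A Markov chain.}
Write $K_{j,j-1}=\frac{t_{j-1}}{t_j}\Id+J_j$ with $J_j=\frac{2^{j-1}}{t_j}R_j$. Fix $k\ge1$ and $x\in\Omega$. We define a Markov chain $Y_k=x,Y_{k-1},\dots,Y_0$ with decreasing index. From $Y_j=y$ it \emph{rests} at $y$ with probability $t_{j-1}h_{j-1}(y)/(t_jh_j(y))$. It \emph{jumps} to $y'$, possibly equal to $y$, with probability $J_j(y,y')h_{j-1}(y')/h_j(y)$. In the second case $j$ is called a jump index. As $t_0=0$, the index $1$ is always a jump index. The factors $h_j$ telescope, so that $R_kf(x)=h_k(x)\,\IE f(Y_0)$.

Put $\eta=(64e^3M)^{-1}$ and
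\[
\ell(y,i)=\sup\{l\ge i:h_l(y)\ge\eta h_i(y)\}\le\infty .
\]
Note that $\ell\ge1$, because $h_1\ge\frac12h_0$. Set $i_0=0$. Given $i_n$, let $i_{n+1}$ be the least jump index larger than $\ell(Y_{i_n},i_n)$. If there is none, stop and put $L=n$.

\emph{Step 3: We claim that}
\begin{equation}\label{eq:tail}
\IP(L>n)\le(1-2\eta/M)^{n+1}.
\end{equation}
Suppose that the chain is at $Y_j=y$ with $j\ge1$, and let $s$ be the largest jump index not exceeding $j$. The conditional expectation of $Z=h_s(Y_0)$ is
\[
\frac1{h_j(y)}\sum_{s=1}^j\frac{t_s}{t_j}J_sR_{s-1}h_s(y)=\frac1{t_jh_j(y)}\sum_{s=1}^j2^{s-1}R_sR_{s-1}R_s\one(y).
\]
An integer $d\in[2^{s-1}-1,2^s-1]$ has at least $2^{2s-3}$ representations $d=d_1+d_2+d_3$ with $0\le d_1,d_3<2^s$ and $0\le d_2<2^{s-1}$. By the coefficientwise bound behind \eqref{eq:means}, the coefficient of $S^d$ in $2^{s-1}R_sR_{s-1}R_s$ is therefore at least $(8e^3)^{-1}$. These ranges of $d$ cover $[0,2^j-1]$. The second estimate in \eqref{eq:means} now shows that the conditional expectation of $Z$ is at least $(16e^3M)^{-1}=4\eta$.

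Given the chain down to an index $i<s$, the expectation of $Z$ is $R_ih_s(Y_i)/h_i(Y_i)$. Let $j'$ be the largest $i<s$ at which this quotient is less than $2\eta$, and put $j'=-1$ if there is none. Since $Z\le M$, optional stopping gives $4\eta\le2\eta+M\,\IP(j'=-1)$. Thus $j'=-1$ has conditional probability at least $2\eta/M$.

We call the set of indices $(j',j]$ a stage. For every $i$ in it we have $\ell(Y_i,i)\ge s$. This is trivial for $i\ge s$, and for $i<s$ it follows from
\[
2h_s(Y_i)\ge R_ih_s(Y_i)\ge2\eta h_i(Y_i),
\]
see \eqref{eq:basic}. As there is no jump index in $(s,j]$, the stage contains at most one of the indices $i_n$.

Now start with $j=k$ and repeat the construction with $j'$ in place of $j$. If $j'=0$, take $\{0\}$ as the last stage. This divides $\{0,\dots,k\}$ into at least $L+1$ stages, and each stage is the last with conditional probability at least $2\eta/M$. This proves \eqref{eq:tail}.

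\emph{Step 4: The contribution of small $L$.}
Let $f=\one_E$. Define functions that do not depend on $k$ or $x$ by $\phi_0^0=f$, $\phi_j^0=0$ for $j\ge1$, and
\[
\phi_j^{n+1}=\sum_{i\le l<j,\ l\ge1}\frac{t_l}{t_{j-1}}\,J_jK_{l,i}\bigl(\one_{\{\ell(\cdot,i)=l\}}\phi_i^n\bigr).
\]
The summand describes a jump at $j$, rests from $j-1$ down to $l$, and arbitrary transitions from $l$ down to $i$. By induction,
\[
\phi_j^n(y)=h_j(y)\,\IE\bigl[f(Y_0)\one_{\{i_n=j\}}\bigm|Y_j=y\bigr].
\]
The recursion for the indices stops at $i_n=i$ if either $\ell(Y_i,i)\ge k$, or the chain rests from $k$ down to $\ell(Y_i,i)<k$. Fix $n_0\ge0$ and put $\phi_i=\sum_{n\le n_0}\phi_i^n$. Then
\begin{equation}\label{eq:decomp}
\begin{split}
h_k(x)\,\IE\bigl[f(Y_0)\one_{\{L\le n_0\}}\bigr]={}&\sum_{i\le k}K_{k,i}\bigl(\one_{\{\ell(\cdot,i)\ge k\}}\phi_i\bigr)(x)\\
&+\sum_{i\le l<k,\ l\ge1}\frac{t_l}{t_k}K_{l,i}\bigl(\one_{\{\ell(\cdot,i)=l\}}\phi_i\bigr)(x).
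\end{split}
\end{equation}
Since $\sum_{j>l}t_l/t_{j-1}\le2$, we have $\sum_j\norm{\phi_j^{n+1}}_1\le2M^2\sum_i\norm{\phi_i^n}_1$. Hence
\[
\Phi\coloneqq\sum_i\norm{\phi_i}_1\le2(2M^2)^{n_0}m(E).
\]
Put
\[
g=\sum_i\phi_i+\sum_{i\le l,\ l\ge1}K_{l,i}\bigl(\one_{\{\ell(\cdot,i)=l\}}\phi_i\bigr),\qquad v_k=\frac1{h_k}\sum_{i<k}\one_{\{\ell(\cdot,i)\ge k\}}\phi_i .
\]
Then $\norm g_1\le2M\Phi$, and \eqref{eq:decomp} is at most $g(x)+R_k(h_kv_k)(x)$. On the other hand, \eqref{eq:decomp} is at most $h_k(x)$ for every $x$, so that \eqref{eq:basic} gives
\begin{equation}\label{eq:potential}
R_k(h_kv_k)\le2h_k .
\end{equation}

If $\ell(y,i)\ge k>i$, then $\frac\eta Mh_i(y)\le h_k(y)\le Mh_i(y)$ by \eqref{eq:basic}. Consequently $v_k(y)\le w(y,h_k(y))$, where
\[
w(y,u)=\frac M\eta\sum_i\frac{\phi_i(y)}{h_i(y)}\one_{\{u\le Mh_i(y)\}},\qquad\int_\Omega\int_0^\infty w\,du\,dm=\frac{M^2}\eta\Phi .
\]
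Let $\delta\in(0,1)$, and consider $V=2^{-k}\sum_{j=0}^nv_k(x_j)$ as a function of the path. Lemma~\ref{lem:cover}, applied to $w/\delta$, shows that
\[
a(x)\coloneqq\sup_k\nu_k^x\bigl\{V>\delta2^{-k}(n+1)\bigr\}\quad\text{satisfies}\quad\norm a_1\le\frac{M^3\Phi}{\eta\delta}.
\]
Expand $V^2$ and split the path at the earlier of the two points. Using \eqref{eq:potential} twice, we get
\[
\int V^2\,d\nu_k^x\le2R_k\bigl(v_kR_k(h_kv_k)\bigr)(x)\le8M .
\]
Moreover $\int2^{-k}(n+1)\,d\nu_k^x=R_kh_k(x)\le M^2$. By \eqref{eq:occupation} and the Cauchy--Schwarz inequality,
\[
R_k(h_kv_k)(x)=\int V\,d\nu_k^x\le M^2\delta+(8Ma(x))^{1/2}.
\]

\emph{Step 5: Conclusion.}
Let $n_0\ge0$ be minimal with $(1-2\eta/M)^{n_0+1}\le\delta$. Then $\Phi\le2\delta^{-\rho}m(E)$, where $\rho=\log(2M^2)/|\log(1-2\eta/M)|$. By \eqref{eq:tail} and Step~4,
\[
\sup_{k\ge1}R_k\one_E\le M\delta+g+M^2\delta+(8Ma)^{1/2}.
\]
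With a constant $C$ depending only on $M$, it follows that
\[
m\Bigl\{\sup_kR_k\one_E>C\delta\Bigr\}\le m\{g>\delta\}+m\{a>\delta^2\}\le C\delta^{-\rho-3}m(E).
\]
The maximal operator is bounded by $M$ on $L_\infty$, and we have just shown that it is of restricted weak type $(\rho+3,\rho+3)$. The Marcinkiewicz theorem in the form of \cite[Chapter~V, Section~3]{SW71} gives boundedness on $L_r$ for $r>\rho+3$, with a bound depending only on $M$ and $r$.
\end{proof}

\section{Exact Intervals for Semigroups Bounded on \texorpdfstring{$L_1$ and $L_\infty$}{L1 and L-infinity}}

We now need chains that are uniformly bounded at both ends of the scale. We obtain them from a general construction whose $\ell_2$-bounds can be computed.

Let $H=\{0,\dots,n\}$ carry a measure $\mu$ with masses $\mu_i>0$. Let $b$ be a non-negative matrix on $H$ with $b(i,l)=0$ unless $i<l$. Put $G=\sum_{s\ge0}b^s$, and let $G^{(2)}$ be the matrix with entries $G(i,l)^2$. For $i<j\le l$ let
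\[
G_j(i,l)=\sum_{i'<j}G(i,i')b(i',l)\le G(i,l).
\]
This is the weight of the paths from $i$ that first enter $\{j,\dots,n\}$ at $l$.

\begin{lemma}\label{lem:lift}
Suppose that $M\ge1$, that $\norm G_{L_1(\mu)\to L_1(\mu)}\le M$, and that $\sum_{l\ge j}G_j(i,l)\le M$ whenever $i<j$. Then there is a finite chain on a finite measure space whose members are bounded by $M$ on $L_1$ and $L_\infty$. Its $\ell_2$-bound on $L_p$ is at most $M$ for $p\in[1,2]$. For $p\in[2,\infty)$ it is comparable to
\[
\norm{G^{(2)}}_{L_{p/2}(\mu)\to L_{p/2}(\mu)}^{1/2},
\]
with constants depending only on $p$.
\end{lemma}

\begin{proof}
We use the set $\Omega_n$ of dyadic intervals with a new measure. An interval $Q$ of length $2^{i-n}$ has height $\hgt Q=i$ and mass $\mu_i|Q|$. For $l\ge\hgt Q$ let $Q^l$ be its ancestor of height $l$. For $\xi\in[0,1)$ let $Q^l(\xi)$ be the interval of height $l$ containing $\xi$. Sending $f$ to $(\xi,l)\mapsto f(Q^l(\xi))$ embeds $L_p(\Omega_n)$ isometrically into $L_p(d\xi\otimes\mu)$.

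Enumerate the intervals as $Q_1,\dots,Q_N$ by increasing right end points, with shorter intervals first in case of a tie. The dyadic subintervals of any $Q$ then form a segment of the enumeration that ends with $Q$. Let $T_kf$ be the unique function $g$ with
\[
g=f\ \text{ on }\{Q_k,\dots,Q_N\},\qquad g(Q)=\sum_{l>\hgt Q}b(\hgt Q,l)\,g(Q^l)\ \text{ elsewhere}.
\]
The $T_k$ are positive projections whose ranges decrease and whose kernels increase with $k$. So $T_{N+1}=0,T_N,\dots,T_1=\Id$ is a finite chain.

Suppose that $Q$ precedes $Q_k$, and let $j=j(Q,k)$ be the least height for which $Q^j$ does not precede $Q_k$. Then $j>\hgt Q$, the segment property gives $Q_k\subset Q^j$, and
\begin{equation}\label{eq:Tk}
T_kf(Q)=\sum_{l\ge j}G_j(\hgt Q,l)f(Q^l).
\end{equation}
This gives the bound on $L_\infty$. Moreover, all $T_k$ are dominated by the single positive operator that acts as $G$ in the height variable. So their $\ell_2$-bound on $L_1$ is at most $M$. On $L_2$ the $\ell_2$-bound equals the uniform bound. Interpolation now settles $p\le2$.

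Let $p\ge2$. For the lower bound take $a\ge0$ on $H$ and $f_k=a(\hgt Q_k)\one_{\{Q_k\}}$. Then $T_kf_k(Q)=G(\hgt Q,\hgt Q_k)a(\hgt Q_k)$ for $Q\subset Q_k$, and $T_kf_k(Q)=0$ otherwise. Hence
\[
\sum_kf_k(Q)^2=a(\hgt Q)^2,\qquad\sum_kT_kf_k(Q)^2=(G^{(2)}a^2)(\hgt Q),
\]
which gives the lower bound.

For the upper bound let $f_k\ge0$ and $F=\sum_kf_k^2$. By \eqref{eq:Tk}, $T_kf_k\le f_k+\sum_{s\ge0}g_{k,s}$. Here $g_{k,s}(Q)=G(\hgt Q,j+s)f_k(Q^{j+s})$ with $j=j(Q,k)$ if $Q$ precedes $Q_k$ and $j+s\le n$, and $g_{k,s}(Q)=0$ otherwise. Define
\[
F_s(\xi,l)=\sum_{k:\,Q_k\subset Q^{l-s}(\xi)}f_k\bigl(Q^l(\xi)\bigr)^2\quad(l\ge s),\qquad F_s(\xi,l)=0\quad(l<s).
\]
Since $Q_k\subset Q^{j(Q,k)}$, we have
\[
\sum_kg_{k,s}(Q)^2\le\bigl(G^{(2)}F_s(\xi,\cdot)\bigr)(\hgt Q)\qquad(\xi\in Q).
\]
An interval $Q'$ of height $l\ge s$ splits into $2^s$ equal parts on which $F_s(\cdot,l)$ is constant, and the sum of these $2^s$ constants is at most $F(Q')$. As $p/2\ge1$, it follows that $\norm{F_s}_{p/2}^{p/2}\le2^{-s}\norm F_{p/2}^{p/2}$. Therefore
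\[
\Norm{\Bigl(\sum_kg_{k,s}^2\Bigr)^{1/2}}_p\le2^{-s/p}\,\norm{G^{(2)}}^{1/2}\,\norm{F^{1/2}}_p .
\]
Sum over $s$ and note that $\norm{G^{(2)}}\ge1$.
\end{proof}

\begin{proposition}\label{prop:trees}
Let $p_0\in(2,\infty)$, and let $I$ be $(1,p_0]$ or $(1,p_0)$. There is a sequence of finite chains, uniformly bounded on $L_1$ and $L_\infty$, which is uniformly $\ell_2$-bounded on $L_p$, $p\in(1,\infty)$, if and only if $p\in I$.
\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ so close to $1$ that $\kappa(p)=\frac12(\sqrt2\,\theta)^p$ satisfies $\kappa(p_0)>1$. Then $\kappa$ is strictly increasing. Consider the full binary tree of depth $d$. Give each leaf a mass $D\ge1$, to be chosen below, and replace each inner vertex by $2^d$ copies of mass $2^{-d}$. The resulting set $H$ is ordered recursively: first the copies of the root, then the left subtree, then the right subtree. Each subtree is thus a segment of $H$.

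Let the entry of $b$ from a copy of a vertex to a child be $\theta$ if the child is a leaf, and $\theta2^{-d}$ for each copy of the child otherwise. All other entries are zero. From a copy of a vertex to a descendant $s\ge1$ generations below, the entry of $G$ is then $\theta^s$ for a leaf and $\theta^s2^{-d}$ for each copy of an inner vertex. Hence
\[
\norm G_{L_1\to L_1}=\max_l\mu_l^{-1}\sum_i\mu_iG(i,l)\le\frac1{1-\theta}.
\]
Suppose that $G_j(i,l)\ne0$. Then the parent of $l$ has a copy before $j$, so its subtree contains $j$. This leaves at most two vertices in each generation, and therefore $\sum_{l\ge j}G_j(i,l)\le2\sum_{s\ge1}\theta^s$. Thus Lemma~\ref{lem:lift} applies with $M=2/(1-\theta)$, for all $d$ and $D$.

Let $p\ge2$ and $q=p/2$. Write $G^{(2)}=\Id+G'+G''$, where $G'$ and $G''$ contain the off-diagonal entries in the columns of the copies and of the leaves, respectively. The matrix $G'$ acts on fewer than $4^d$ points of equal mass, and its entries are at most $4^{-d}$. So $\norm{G'}\le1$ on $L_q(\mu)$. At the copies of a vertex $s$ generations above the leaves, which have total mass $1$, the value of $G''a$ is $\theta^{2s}$ times the sum of $a$ over the $2^s$ leaves below. H\"older's inequality, with equality if $a$ is constant on the leaves, gives
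\[
\norm{G''}_{L_q\to L_q}^q=\frac1D\sum_{s=1}^d\theta^{2sq}2^{s(q-1)}=\frac1D\sum_{s=1}^d\kappa(p)^s .
\]
For $D=\kappa(p_0)^d$ this is bounded in $d$ exactly when $p\le p_0$. For $D=\max(1,\kappa(p_0)^d/d)$ it is bounded exactly when $p<p_0$. The claim follows from Lemma~\ref{lem:lift}.
\end{proof}

\begin{theorem}\label{thm:endpoints}
For a set $I\subset(1,\infty)$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $I=I(T)$ for a positive family $T$ which, for some $M\ge1$, satisfies
\begin{equation}\label{eq:endpoint}
\norm{T(t)f}_q\le M\norm f_q\qquad(t\ge0,\ q\in\{1,\infty\},\ f\in L_1\cap L_\infty).
\end{equation}
\item $I$ is an interval that contains $2$ in its interior.
\end{enumerate}
More precisely, \eqref{eq:endpoint} implies maximal regularity whenever $|\frac1p-\frac12|<\frac1{2r_0(M)}$. Each interval in {\normalfont(ii)} is realized on $\IR$ by a family that is analytic on $\Sigma_{\pi/2}$.
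\end{theorem}

\begin{proof}
Assume (ii). If $\sup I<\infty$, take the chains of Proposition~\ref{prop:trees} for the interval $I\cup(1,2]$. Otherwise take the trivial chains $0,\Id$. Do the same for $\{p':p\in I\}$ and pass to the adjoints. Together these chains are uniformly bounded on $L_1$ and $L_\infty$, and they are uniformly $\ell_2$-bounded on $L_p$ exactly for $p\in I$. Lemma~\ref{lem:realize} gives (i).

Conversely, let $T$ be a positive family with \eqref{eq:endpoint}, and put $B_\lambda=\lambda(\lambda+A_2)^{-1}$ for $\lambda>0$. For each $\lambda_0>0$ the operator $S=B_{\lambda_0}$ satisfies \eqref{eq:power}. For $\lambda\le\lambda_0$ and $\tau=\lambda/\lambda_0$,
\[
B_\lambda=\sum_{n\ge0}\tau(1-\tau)^nS^{n+1}
\]
is the product of $S$ and a convex combination of its Ces\`aro means. Let $\lambda_0\to\infty$. By Proposition~\ref{prop:maximal}, the map $u\mapsto\sup_\lambda B_\lambda|u|$ is bounded on $L_r$ for $r>r_0$. The same holds for the adjoints, because the adjoint semigroup also satisfies \eqref{eq:endpoint}.

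Let $0<\frac12-\frac1p<\frac1{2r_0}$, so that $r=(p/2)'>r_0$. Positivity and the bound on $L_\infty$ give $|B_\lambda f|^2\le MB_\lambda|f|^2$. For simple functions $f_k$ and $u\ge0$ we obtain
\[
\int\sum_k|B_{\lambda_k}f_k|^2u\le M\int\sum_k|f_k|^2\,\sup_\lambda B_\lambda^*u\le C\Norm{\Bigl(\sum_k|f_k|^2\Bigr)^{1/2}}_p^2\norm u_r .
\]
So $\{B_\lambda\}$ is $\ell_2$-bounded on $L_p$. Applying this to the adjoints as well, we get the same conclusion whenever $|\frac1p-\frac12|<\frac1{2r_0}$. Since
\[
|(z+A_p)^{-1}f|\le(\operatorname{Re}z+A_p)^{-1}|f|\qquad(\operatorname{Re}z>0),
\]
we have $\omega_R(A_p)\le\frac\pi2$ throughout this range. At $p=2$ we have $\omega_R(A_2)=\omega(A_2)<\frac\pi2$.

Every $p$ in the range can be written as $\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_1}$ with $\vartheta\in(0,1)$ and $p_1$ in the range. Stein interpolation on the spaces $L_p(\ell_2)$, applied to the rotated resolvents (see \cite[Section~3]{KKW06}), gives
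\[
\omega_R(A_p)\le(1-\vartheta)\omega_R(A_2)+\vartheta\,\omega_R(A_{p_1})<\tfrac\pi2 .
\]
By Theorem~\ref{thm:weis}(b), $p\in I(T)$. As $I(T)$ is an interval, (ii) follows.
\end{proof}

\begin{remark}
Some restriction on $r$ in Proposition~\ref{prop:maximal} is necessary, since otherwise the last proof would give $I(T)=(1,\infty)$ for all our examples. In particular, these examples are incompatible with the dominated ergodic theorem for arbitrary positive mean bounded operators stated in \cite{Bru92}, which we do not use.
\end{remark}

\begin{remark}
We leave two questions unanswered. First, let $\delta(M)$ be the largest number such that \eqref{eq:endpoint} guarantees maximal regularity for $|\frac1p-\frac12|<\delta(M)$. For large $M$ the proofs above give
\[
\frac c{M^2\log M}\le\delta(M)\le\frac CM ,
\]
where the upper bound comes from $\theta=1-2/M$ in Proposition~\ref{prop:trees}. We have not determined $\delta(M)$. Second, the theorem of Kalton and Lancien also holds for separable Banach lattices that are not order continuous. We do not know whether Theorem~\ref{thm:lattice} extends to these.
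\end{remark}

\end{document}
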